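# Blow-up for the critical Hartree Brezis–Nirenberg problem: a priori bounds, classification, and the Coulomb threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of the critical Hartree equation with a linear potential on a bounded domain, with no assumption on their energy. We prove a universal energy bound and show that blow-up occurs only through finitely many comparable bubbles at distinct interior points. If the Riesz exponent satisfies $\mu<N-2$, there is exactly one bubble. In dimension three this threshold is sharp, and for every $\mu\in(0,3)$ we determine the location of the bubbles and the law governing their size. For several bubbles this law changes at $\mu=1$ and at $\mu=2$.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded connected open set of class $C^2$. Let $0<\mu<N$, $p=\frac{2N-\mu}{N-2}$ and $\nu=\frac{N-2}2$. Functions on $\Omega$ are extended by zero. We study

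$$-\Delta u+hu=K[u]\,u^{p-1},\quad u>0\ \text{ in }\Omega,\quad u\in H^1_0(\Omega),\qquad K[u]=A\,|x|^{-\mu}*|u|^p. \tag{1.1}$$

The bubbles are $U_{z,\delta}(x)=\big(\frac{\delta}{\delta^2+|x-z|^2}\big)^{\nu}$, and $U=U_{0,1}$. We take $A=N(N-2)/\int U^p$. Then $K[U_{z,\delta}]=N(N-2)U_{z,\delta}^{\mu/(N-2)}$, and the bubbles solve the equation on $\mathbb R^N$ with $h=0$.

### Previous results

For the local equation $-\Delta u+hu=3u^5$ in dimension three, the programme begun by Brezis and Peletier [BP] is essentially complete. Druet and Laurain [DL] described arbitrary blowing-up sequences. Frank, König and Kovařík [FKK] found the rate for one bubble. König and Laurain [KL] found it for several bubbles, under a nondegeneracy or analyticity condition.

For (1.1), introduced by Gao and Yang [GY], the blow-up analyses known to us all assume a single bubble.

* Wu and Yang [WY] treat $N=3$ and $h=Q+\varepsilon V$. They find the location and rate of blow-up. They assume that $\mu<2$, that $Q$ is critical in the sense of Hebey and Vaugon, that the zeros of its Robin function are nondegenerate, and that the solutions form a minimizing sequence for the nonlocal Sobolev inequality.
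* J. Gao [G] treats least energy solutions for $N=3$, as do Gao, Ghimenti, Yang and Zhao in work described in [WY].
* Yang and Zhao [YZ] and Squassina, Yang and Zhao [SYZ] treat one-bubble solutions for $N\ge4$.

Chen and Wang [CW] constructed one-bubble solutions for $N=3$ and asked whether multi-bubble solutions exist.

### New results

We fix $L>0$ and assume throughout:

**(H)** Either $N=3$ and $\|h\|_{C^{0,1}(\overline\Omega)}\le L$, or $N\ge4$, $\mu\le4$ and $h$ is a constant in $[-L,0]$.

Then $p\ge2$ and $K[u]u^{p-2}\in L^{N/2}$. By the Brezis–Kato lemma, solutions lie in $W^{2,q}(\Omega)$ for all $q<\infty$.

**Theorem 1.** *Assume (H).*

*(a) There is $C=C(\Omega,\mu,L)$ such that every solution of (1.1) satisfies*
$$\|u\|_\infty\|u\|_1\le C,\qquad \|\nabla u\|_2\le C.$$

*(b) Let $u_k$ be solutions with potentials $h_k$ and $\|u_k\|_\infty\to\infty$. Along a subsequence there are $n\ge1$, points $z_{i,k}\to z_i^0$ and scales $\delta_{i,k}\to0$, $1\le i\le n$, with the following properties. The $z_i^0$ are distinct points of $\Omega$, the ratios $\delta_{i,k}/\delta_{j,k}$ have limits in $(0,\infty)$, and*
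$$\delta_{i,k}^{\nu}\,u_k(z_{i,k}+\delta_{i,k}\,\cdot)\to U\ \text{ in }C^1_{\rm loc},\qquad u_k\le C\sum_iU_{z_{i,k},\delta_{i,k}},\qquad \|\nabla u_k\|_2^2\to n\|\nabla U\|_2^2.$$
*If $N\ge4$, then $h_k\to0$.*

*(c) If $\mu<N-2$, then $n=1$.*

Part (c) holds in every domain and has no analogue for the local equation. It shows that for $\mu<N-2$ every blowing-up sequence satisfies the one-bubble hypothesis made in [WY, YZ, SYZ].

Now let $N=3$. If $-\Delta+h$ is coercive, write its Dirichlet Green function as
$$G_h(x,y)=|x-y|^{-1}-H_h(x,y),$$
so that $G_h/4\pi$ is the kernel of $(-\Delta+h)^{-1}$. The Robin function is $\phi_h(x)=H_h(x,x)$. For distinct points $z=(z_1,\dots,z_n)$ define symmetric matrices by
$$(M_h)_{ii}=\phi_h(z_i),\quad (M_h)_{ij}=-G_h(z_i,z_j),\qquad W_{ii}=0,\quad W_{ij}=|z_i-z_j|^{-\mu}\qquad(i\neq j),$$
and
$$P_h=M_h\ \text{ if }\mu\ne1,\qquad P_h=M_h-\tfrac15W\ \text{ if }\mu=1.$$
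Let $\varrho_h(z)$ be the lowest eigenvalue of $P_h(z)$. By the Perron–Frobenius theorem it is simple and has a positive eigenvector. For $n=1$ we have $\varrho_h=\phi_h$.

**Theorem 2.** *Let $N=3$ and $0<\mu<3$. Let $u_k$ be as in Theorem 1(b), with $h_k\to h$ uniformly, and put $\delta_k=\sum_i\delta_{i,k}$. Then $-\Delta+h$ is coercive and*
$$\varrho_h(z^0)=0,\qquad\nabla\varrho_h(z^0)=0.$$
*Let $e$ be the positive unit null vector of $P_h(z^0)$. Then $\delta_{i,k}/\delta_k\to e_i^2$, and*
$$\delta_k^{-1/2}u_k\to\mathcal G:=\sum_ie_iG_h(\cdot,z_i^0)$$
*locally uniformly in $\Omega\setminus\{z_1^0,\dots,z_n^0\}$. The centres $z_k=(z_{i,k})_i$ can be chosen so that*
$$\varrho_{h_k}(z_k)=(E+o(1))\,\delta_k^{\tau},\qquad|\nabla\varrho_{h_k}(z_k)|=O(\delta_k^{\alpha\tau})\quad\text{for every }\alpha<1, \tag{1.2}$$
*where $\tau$ and $E$ are as follows.*

| case | $\tau$ | $E$ |
|---|---|---|
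| $n=1$, or $2<\mu<3$ | $1$ | $E_0$ |
| $n\ge2$, $\mu=2$ | $1$ | $E_0+E_1$ |
| $n\ge2$, $1<\mu<2$ | $\mu-1$ | $E_1$ |
| $n\ge2$, $\mu=1$ | $1$ | $E_0-E_2$ |

*Here $\gamma=\frac{9\mu}{4\pi pA}$, the matrix $W$ is evaluated at $z^0$, and*
$$E_0=\pi\sum_ih(z_i^0)e_i^4,\qquad E_1=\gamma\sum_{i,j}W_{ij}e_i^\mu e_j^\mu,\qquad E_2=\frac{12\sqrt2}{25}\coth\Big(\frac{\pi}{\sqrt2}\Big)\sum_ie_i^2(We)_i^2.$$

By Theorem 1(c) the table covers all cases. No criticality or nondegeneracy is assumed. Along a line of potentials, (1.2) gives a rate of Brezis–Peletier type.

**Theorem 3.** *In Theorem 2 let $h_k=Q+\varepsilon_kV$, with $Q,V$ Lipschitz and $\varepsilon_k\to0$. Suppose that for some $\theta>0$*
$$|\varrho_Q|\le C|\nabla\varrho_Q|^{1+\theta}\quad\text{near }z^0. \tag{1.3}$$
*This holds if $\varrho_Q$ is $C^2$ near $z^0$ with invertible Hessian at $z^0$. It also holds if $Q$ is real-analytic near each $z_i^0$.*

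*Put $\Theta=\frac1{4\pi}\int_\Omega V\mathcal G^2$. If $\Theta\ne0$, then*
$$\lim_{k\to\infty}\varepsilon_k\,u_k(z_{i,k})^{2\tau}=\frac{E}{\Theta\,e_i^{2\tau}}.$$
*If $\Theta=0\ne E$, then $|\varepsilon_k|\,u_k(z_{i,k})^{2\tau}\to\infty$.*

For $n=1$ the limit is $4\pi^2Q(z^0)/\int VG_Q(\cdot,z^0)^2$. This is the rate of [WY], now for all $\mu\in(0,3)$ and without criticality of $Q$.

For constant potentials $h_k=-\lambda_k\to-\lambda$, Theorem 3 needs no further hypothesis. If $\lambda>0$, a single bubble has $\lambda_k>\lambda$ and $\|u_k\|_\infty\asymp(\lambda_k-\lambda)^{-1/2}$, as for the local equation. For $1<\mu<2$, several bubbles occur only on the other side and at a different rate:
$$\lambda_k<\lambda,\qquad\|u_k\|_\infty\asymp(\lambda-\lambda_k)^{-1/(2\mu-2)}.$$

The analytic case of (1.3) rests on Lemma 7.1, which shows that $\phi_Q$ is analytic wherever $Q$ is. This answers a question in [KL].

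Finally, the threshold in Theorem 1(c) is sharp in dimension three.

**Theorem 4.** *Let $N=3$, $1\le\mu<3$ and $n\ge2$. Suppose $\Omega$ is invariant under the rotation by $2\pi/n$ about an axis that does not meet $\overline\Omega$. Then there are bounded constants $h_k$ and solutions $u_k$ that blow up with exactly $n$ bubbles.*

The paper [WY] cites a multi-bubble construction by Chen and Wang, which we have not been able to consult. We therefore claim no priority for the existence of multi-bubble solutions. By Theorem 1(c), any such construction requires $\mu\geq1$.

We do not decide whether (1.3) can be dropped for general smooth $Q$, and we do not compute rates for $N\ge4$.

### Method and notation

We exclude boundary blow-up by moving planes after a Kelvin transform, as in [FLN]. A barrier absorbs the lack of monotonicity of $h$. Theorem 1(a) is a Harnack inequality of Schoen's type, proved by moving spheres with a barrier, following Li and Zhang [LZ]. Clusters are excluded by a Pohozaev identity, as in [DL].

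Theorem 1(c) holds because two bubbles of scale $\delta$ attract each other at order $\delta^\mu$ through the Riesz kernel. The terms that could balance this attraction are $O(\delta^{N-2})$.

The matrix $M_h$ goes back to [BLR], and the use of analyticity to [KL]. To prove Theorem 2 we describe each bubble by the exact mass and barycentre of $K[u]u^{p-1}$. This avoids both the linearized operator and the iterated expansions of [FKK, KL, WY].

We write $F=K[u]u^{p-1}$, and $d(x)$ for the distance to the boundary. We usually omit the index $k$ and pass to subsequences freely.

## 2. No blow-up at the boundary

Let $D$ be a bounded $C^2$ domain and $C_0>0$. For $u\geq0$ on $D$ put
$$\underline u(x)=\inf\{u(y)/d(y):\ y\in D,\ |y-x|\le C_0d(x)\}.$$

**Lemma 2.1.** *Let $N=3$ and $\Lambda\ge0$. Let $u\in H^1_0(D)$ satisfy $(-\Delta+\Lambda)u=f\ge0$ with $f$ bounded. Then for $x\in D$ and $r>0$,*
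$$\int_{D\cap B_r(x)}\frac{u(y)}{|x-y|}\,dy\le C(D,\Lambda,C_0)\,r^{1/2}\,\underline u(x).$$

*Proof.* By [Z, HS], the Green function of $-\Delta+\Lambda$ on $D$ satisfies
$$G(y,z)\asymp\frac{d(y)d(z)}{|y-z|\,(|y-z|+d(z))^2}.$$
Put $\rho_z=|x-z|+d(z)$. If $|y-x|\le C_0d(x)$, then $|y-z|+d(z)\le(C_0+1)\rho_z$. Hence
$$\underline u(x)\ge c\int_D d(z)\rho_z^{-3}f(z)\,dz.$$
On the other hand, $d(y)\le|y-z|+d(z)$, so
$$\int_{D\cap B_r(x)}\frac{G(y,z)}{|x-y|}\,dy\le Cr^{1/2}d(z)\int_{\mathbb R^3}\frac{dy}{|x-y|^{3/2}|y-z|(|y-z|+d(z))}.$$
The last integral is at most $C|x-z|^{-1/2}$, as we see by dropping $d(z)$. By rearrangement it is also at most its value at $x=z$, which is $Cd(z)^{-1/2}$. So it is at most $C\rho_z^{-1/2}\le C\rho_z^{-3}$. Integrate against $f$. ∎

**Proposition 2.2.** *There are $d_0,C>0$, depending only on $\Omega,\mu,L$, with the following property. For every solution $u$, with $m=\|u\|_1$, and every open $\omega\Subset\Omega$,*
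$$u\le Cm\ \text{ on }\{d<d_0\},\qquad m\le C_\omega\inf_\omega u,\qquad\int_\omega F\le C_\omega m,\qquad m\le C. \tag{2.1}$$
*Moreover,*
$$u\le Cm+C|x|^{2-N}*\big(1_{\{d>d_0/2\}}(F+u)\big),\qquad\|u\|_{L^{N/(N-2),\infty}}\le Cm. \tag{2.2}$$

*Proof.* **Step 1: Kelvin transform.** Let $I$ be the inversion in $\partial B_\rho(x_0)$, let $J=\rho/|x-x_0|$, and put $u^*=J^{N-2}u\circ I$. Since $|Ix-Iy|=J(x)J(y)|x-y|$, we have $K[u^*]=J^\mu K[u]\circ I$. So $u^*$ solves (1.1) in $D=I(\Omega)$ with potential $J^4h\circ I$.

Fix $\xi\in\partial\Omega$ with inner normal $\mathbf e_0$. Choose $\rho$ so that $B_{2\rho}(\xi-2\rho\mathbf e_0)$ misses $\Omega$, and take $x_0=\xi-\rho\mathbf e_0$. Then $D$ lies in a ball whose boundary passes through $\xi$ with outer normal $\mathbf e_0$. In particular $\partial D$ has positive curvatures near $\xi$.

In Steps 2 and 3 we work in $D$ and write $u,h$ for the transformed functions. Fix $\Lambda=\Lambda(D,L)\ge\|h\|_\infty$.

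**Step 2: a strict inequality in small caps.** For a unit vector $\mathbf e$ and $s\in\mathbb R$, use coordinates $x=(x',t)$ with $t=x\cdot\mathbf e-s$. Put $x^s=(x',-t)$ and $\Sigma_s=D\cap\{t>0\}$.

Given a small $r>0$, choose a small $\sigma>0$ so that $\Sigma_s\subset B_r(\xi)$ whenever $\mathbf e$ is close to $\mathbf e_0$ and
$$s_0:=\xi\cdot\mathbf e-\sigma\le s<s_1:=\max_{\overline D}x\cdot\mathbf e.$$
In a fixed neighbourhood of $\xi$ we have $D=\{t<g(x')\}$, with $g$ concave and $|\nabla g|\le1/N$. Thus $\Sigma_s$ is convex, and $x^s\in D$ and $d(x^s)\ge c\,g(x')$ for $x\in\Sigma_s$.

Let $w(x)=u(x^s)-u(x)$. We claim that if $r$ is small, independently of $u$, then
$$w\ge0\text{ in }\Sigma_s\quad\Longrightarrow\quad w(x)\ge c\,\underline u(x^s)\,t(x)\text{ in }\Sigma_s. \tag{2.3}$$

Assume $w\ge0$ in $\Sigma_s$. Then $u(y^s)\ge u(y)$ on the whole half-space $\{t>0\}$. So for $x\in\Sigma_s$,
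$$K[u](x^s)-K[u](x)=A\int_{t>0}\big(|x-y|^{-\mu}-|x^s-y|^{-\mu}\big)\big(u^p(y^s)-u^p(y)\big)\,dy\ge0.$$
It follows that
$$(-\Delta+\Lambda)w\ge(h(x)-h(x^s))\,u(x^s)\quad\text{in }\Sigma_s.$$
If $N\ge4$, the right side is nonnegative, because $h$ is a nonpositive multiple of $|x-x_0|^{-4}$ and $|x^s-x_0|\le|x-x_0|$. If $N=3$, it is at least $-Ct(x)u(x^s)$.

Fix $x\in\Sigma_s$, put $g_0=g(x')$, and consider
$$b(y)=t(y)\Big(g_0^2-|y'-x'|^2+\tfrac N3t(y)^2\Big).$$
We have $\Delta b=2t$, so $(-\Delta+\Lambda)b\le0$ in $\Sigma_s$ for small $r$. On the flat part of $\partial\Sigma_s$ both $b$ and $w$ vanish.

On the curved part, $t(y)\le g_0+|y'-x'|/N$. So there $b(y)>0$ only if $|y-x|\le Cg_0$. At such points $b(y)\le Cg_0^2t(y)$. Also $|y^s-x^s|\le C_0d(x^s)$ for a suitable fixed $C_0$, so
$$w(y)=u(y^s)\ge c\,\underline u(x^s)\,t(y).$$
Thus $w\ge c\,\underline u(x^s)g_0^{-2}b$ on $\partial\Sigma_s$. Since $b(x)\ge g_0^2t(x)$, the maximum principle gives (2.3) when $N\ge4$.

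Let $N=3$. The Green function $G_+$ of $-\Delta$ on $\{t>0\}$ satisfies
$$G_+(x,y)\le \frac{t(x)t(y)}{\pi|x-y||x^s-y|^2},\qquad\text{so}\qquad G_+(x,y)\,t(y)\le\frac{t(x)}{\pi|x-y|}.$$
Apply the maximum principle to $w+C\int_{\Sigma_s}G_+(\cdot,y)t(y)u(y^s)\,dy$. With Lemma 2.1 this gives
$$\frac{w(x)}{t(x)}\ge c\,\underline u(x^s)-C\int_{\Sigma_s}\frac{u(y^s)}{|x^s-y^s|}\,dy\ge(c-Cr^{1/2})\,\underline u(x^s).$$
The constants do not depend on $r$, so (2.3) follows.

**Step 3: moving the plane.** The quotient
$$\frac{w(x)}{2t}=-\int_0^1\partial_{\mathbf e}u(x-2\vartheta t\mathbf e)\,d\vartheta$$
is continuous on the compact set $\{(s,x):s_0\le s\le s_1,\ x\in\overline D,\ x\cdot\mathbf e\ge s\}$. By Hopf's lemma it is positive for $s$ near $s_1$, and $\inf_D u/d>0$. By (2.3), if it is nonnegative on $\overline{\Sigma_s}$ for some $s<s_1$, then it is positive there. By continuity it is positive for all $s\in[s_0,s_1]$.

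Hence $\partial_{\mathbf e}u<0$ in $\Sigma_{s_0}$ for every $\mathbf e$ near $\mathbf e_0$. Consequently $u(x)\le u(y)$ for all $x\in D$ in a fixed neighbourhood of $\xi$ and all $y$ in a fixed small ball around $\xi-\frac\sigma2\mathbf e_0$.

**Step 4: conclusion.** Return to $\Omega$ and cover $\partial\Omega$ by finitely many such neighbourhoods. We obtain $d_0$ and $\omega_0\Subset\Omega$ such that $u\le C\int_{\omega_0}u$ on $\{d<d_0\}$.

Since $(-\Delta+L)u\ge0$, the weak Harnack inequality gives $\int_\omega u\le C_\omega\inf_\omega u$ for every $\omega\Subset\Omega$. This proves the first two bounds in (2.1). The third follows by testing (1.1) with a cutoff function. Finally $F\ge cm^{2p-1}$ on $\omega_0$, so the third bound gives $m\le C$.

Let $\omega=\{d>d_0/2\}$. The difference between $u$ and the Newtonian potential of $1_\omega(F-hu)$ is harmonic in $\omega$, with $L^1(\omega)$ norm at most $Cm$. So it is bounded by $Cm$ on $\{d\ge d_0\}$. This and (2.1) give (2.2). ∎

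## 3. Proof of Theorem 1(a)

Suppose there are solutions with $T:=m\|u\|_\infty\to\infty$. By (2.1), $M:=\|u\|_\infty\to\infty$, and the maximum is attained at a point $\bar x$ with $d(\bar x)\ge d_0$. We have no bound on $K[u]$ yet, so we include it in the choice of scale:
$$\ell^{-2}=M^{2/\nu}+K[u](\bar x)M^{p-2},\qquad v(y)=M^{-1}u(\bar x+\ell y),\qquad\vartheta=\ell M^{1/\nu}\le1.$$
Then $0\le v\le1=v(0)$, and on the rescaled domain
$$-\Delta v+bv=\kappa v^{p-1},\qquad b=\ell^2h(\bar x+\ell\,\cdot),\qquad\kappa=\vartheta^{N+2-\mu}K[v],\qquad\vartheta^2+\kappa(0)=1.$$

Splitting the convolution at $|y|=2\rho$ shows that $\kappa\le C\rho^{N-\mu}+2^\mu$ on $B_\rho$. So $v\to v_\infty$ in $C^1_{\rm loc}(\mathbb R^N)$.

Also $\kappa\ge c>0$ near $0$. This is clear if $\vartheta$ stays away from $0$. If $\vartheta\to0$, the region $|y|>2$ contributes $1-o(1)$ to $\kappa(0)$, so $\kappa\ge2^{-\mu}-o(1)$ on $B_1$. Therefore $v_\infty$ is not constant. We now show that it is.

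Fix $y_0\in\mathbb R^N$ and $\bar\lambda>0$, and translate so that $y_0=0$. Put $R=d_0/(4\ell)\to\infty$. By (2.1) and $M^{-2}\ge\ell^{N-2}$,
$$v\ge cm/M\ge c\,TR^{2-N}\quad\text{on }\overline{B_R}. \tag{3.1}$$
Fix $\beta\ge1$ with $|b|\le\beta^2R^{-2}$. For $0<\lambda\le\bar\lambda$ put
$$y^\lambda=\frac{\lambda^2y}{|y|^2},\qquad v^\lambda(y)=\Big(\frac{\lambda}{|y|}\Big)^{N-2}v(y^\lambda),\qquad w_\lambda=v-v^\lambda.$$
On the annulus $\mathcal A_\lambda=\{\lambda<|y|<R\}$ we have
$$-\Delta v^\lambda+b^\lambda v^\lambda=\kappa^\lambda(v^\lambda)^{p-1},\qquad b^\lambda(y)=\Big(\frac\lambda{|y|}\Big)^4b(y^\lambda),\qquad\kappa^\lambda=\vartheta^{N+2-\mu}K[v^\lambda].$$

Suppose $w_\lambda\ge0$ on $\mathcal A_\lambda$. Inverting the part of the convolution over $B_\lambda$ gives
$$(\kappa-\kappa^\lambda)(x)=A\vartheta^{N+2-\mu}\int_{|y|>\lambda}\Big(\frac1{|x-y|^{\mu}}-\frac{(\lambda/|y|)^\mu}{|x-y^\lambda|^{\mu}}\Big)\big(v^p-(v^\lambda)^p\big)\,dy.$$
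For $|x|>\lambda$ the kernel lies between $0$ and $|x-y|^{-\mu}$. Only $|y|>R$ can contribute negatively, and there $(v^\lambda)^p\le(\bar\lambda/|y|)^{2N-\mu}$. So $\kappa-\kappa^\lambda\ge-CR^{-N}$ on $\mathcal A_\lambda$. Therefore
$$(-\Delta+\beta^2R^{-2})w_\lambda\ge-CR^{-N}(v^\lambda)^{p-1}+(b^\lambda-b)v^\lambda\ge-\frac{CR^{1-N}}{|y|}.$$
Here we used $(v^\lambda)^{p-1}\le v^\lambda\le\bar\lambda/|y|$. We also used $|b^\lambda-b|\le CR^{-2}$ if $N=3$, and $b^\lambda\ge b$ if $N\ge4$. The constants are uniform in $\lambda\in(0,\bar\lambda]$.

The function $\psi=\sinh(\beta(|y|-\lambda)/R)$ is bounded on $\mathcal A_\lambda$, vanishes on $\partial B_\lambda$, and satisfies
$$(-\Delta+\beta^2R^{-2})\psi\le-\frac1{R|y|}.$$
By (3.1), $w_\lambda\ge(cT-C)R^{2-N}$ on $\partial B_R$. Since $T\to\infty$, the maximum principle shows that for large $k$ and all $\lambda\le\bar\lambda$,
$$w_\lambda\ge0\text{ on }\mathcal A_\lambda\quad\Longrightarrow\quad w_\lambda\ge c'\,TR^{2-N}\psi\text{ on }\mathcal A_\lambda. \tag{3.2}$$

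Fix such a $k$. The function $|y|^\nu v$ is radially increasing near $0$, and $\min_{\overline{B_R}}v>0$. Hence $w_\lambda\ge0$ on $\mathcal A_\lambda$ for small $\lambda$. The quotient $w_\lambda(y)/(|y|-\lambda)$ is continuous in $(\lambda,y)$ up to $|y|=\lambda$. By (3.2), the set of $\lambda\in(0,\bar\lambda]$ with $w_\lambda\ge0$ on $\mathcal A_\lambda$ is therefore open as well as closed. So it is all of $(0,\bar\lambda]$.

Differentiate $w_\lambda$ radially at $|y|=\lambda$, let $k\to\infty$, and undo the translation. We get
$$(y-y_0)\cdot\nabla v_\infty(y)+\nu v_\infty(y)\ge0\qquad\text{for all }y,y_0\in\mathbb R^N.$$
Since $y_0$ is arbitrary, $\nabla v_\infty=0$. This contradiction proves $mM\le C$.

By (2.2) and interpolation, $\int u^{2N/(N-2)}\le C(mM)^{N/(N-2)}\le C$. Testing (1.1) with $u$ and using the Hardy–Littlewood–Sobolev inequality gives $\|\nabla u\|_2\le C$. ∎

## 4. The bubbles

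We use the following classification [DY, GHPS]. If $0<\mu<N$ and $\mu\le4$, every positive solution $v\in D^{1,2}(\mathbb R^N)$ of $-\Delta v=K[v]v^{p-1}$ is a bubble $U_{z,\delta}$.

Let $M=\|u\|_\infty\to\infty$. Put $\ell=M^{-1/\nu}$ and $v(y)=\ell^\nu u(\ell y)$. By Theorem 1(a), $m\le C\ell^\nu$. By (2.2), $v$ is bounded in $L^q$ for all $q\in(\frac N{N-2},\infty]$.

Since $p>\frac N{N-2}$, the function $v^p$ is bounded in $L^1\cap L^\infty$. So $K[v]$ is bounded in $L^q$ for $q\in(N/\mu,\infty]$. Moreover, the region $|y-x|>R$ contributes at most $CR^{-\mu}$ to $K[v](x)$.

Suppose $v(y_k)\ge c>0$. Then $d(\ell y_k)\ge d_0$ by (2.1). The translates $v(y_k+\cdot)$ converge in $C^1_{\rm loc}$ to a positive $D^{1,2}$ solution of the limit equation, hence to a bubble. All bubbles have the same Dirichlet energy, and the energy of $v$ is bounded.

Selecting such sequences one after another, we therefore stop after finitely many steps. We obtain $y_1,\dots,y_n$ with $|y_i-y_j|\to\infty$ and $v(y_i+\cdot)\to U_{0,\sigma_i}$, such that
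$$\lim_{R\to\infty}\limsup_k\,\sup_{O_R}v=0,\qquad O_R=\mathbb R^N\setminus\bigcup_iB_R(y_i). \tag{4.1}$$
Put $z_i=\ell y_i$, $\delta_i=\ell\sigma_i$ and $\delta=\sum\delta_i\asymp\ell$.

Let $\Psi=K[v]v^{p-2}\le K[v]$. By the tail bound above, (4.1) also holds for $K[v]$, hence for $\Psi$. By Hölder's inequality, $\Psi$ is bounded in $L^q$ for all $q>\max(1,N/4)$. Fix such a $q<N/2$. For any $\rho>0$,
$$\eta_R:=\sup_x\int_{O_R}\frac{\Psi(y)}{|x-y|^{N-2}}\,dy\le C\rho^2\sup_{O_R}\Psi+C\rho^{2-N/q}.$$
So $\eta_R$ is as small as we wish for $R$ and then $k$ large.

Put $\Phi(y)=\sum_i(1+|y-y_i|)^{2-N}$ and $S=\sup v/\Phi<\infty$. The triangle inequality gives
$$|x-y|^{2-N}\Phi(y)\le C\,\Phi(x)\big(|x-y|^{2-N}+\Phi(y)\big). \tag{4.2}$$
After rescaling, (2.2) gives
$$v(x)\le C\ell^{N-2}+C\int|x-y|^{2-N}(\Psi+\ell^2)\,v\,dy.$$
We estimate the right side for $x\in\ell^{-1}\Omega$, where $\ell^{N-2}\le C\Phi(x)$. Fix a small $\rho>0$.

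* The term $\Psi v$ on the balls $B_R(y_i)$ contributes at most $C_R\Phi(x)$.
* The term $\Psi v$ on $O_R$ contributes at most $C\eta_RS\,\Phi(x)$, by (4.2).
* The term $\ell^2v$ on $|x-y|<\rho/\ell$ contributes at most $C\rho^2S\,\Phi(x)$, by (4.2).
* The rest of $\ell^2v$ contributes at most $C_\rho\ell^{N-2}$, since $\|v\|_1\le C\ell^{-2}$.

Thus $S\le C_{R,\rho}+C(\eta_R+\rho^2)S$, and $S$ is bounded. This means that $u\le C\sum_iU_{z_i,\delta_i}$.

Put $s(x)=\delta+\min_i|x-z_i|$. The formula for $K[U_{z,\delta}]$ and elliptic estimates now give, on $\Omega$,
$$u+s|\nabla u|\le C\delta^\nu s^{2-N},\qquad K[u]\le C\delta^{\mu/2}s^{-\mu},\qquad F\le C\delta^{\nu+2}s^{-N-2}. \tag{4.3}$$
By dominated convergence, $\int|\nabla u|^2=\int Fu-\int hu^2\to n\|\nabla U\|_2^2$.

## 5. Interaction of bubbles and the end of the proof of Theorem 1

Let $r=\frac18\min\{d_0,\ |z_i-z_j|:i\ne j\}$, so that $\delta/r\to0$. Fix a smooth $\chi$ with $1_{B_1}\le\chi\le1_{B_2}$. Put $\chi_i=\chi((x-z_i)/r)$ and $f_i=\chi_iu^p$. By (4.3), $\int f_i\asymp\delta^{\mu/2}$, and $f_i$ concentrates at $z_i$ on the scale $\delta$.

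We use two kinds of vector fields $X$. One is the dilation $X=x-z_i$, for which we put $\iota=1$. The other is a constant vector with $|X|\le r$, for which we put $\iota=0$.

**Lemma 5.1.**
$$\int\chi_iF\,(X\cdot\nabla u+\iota\nu u)=-\frac Ap\sum_{j\ne i}\iint f_i(x)f_j(y)\Big(X(x)\cdot\nabla_x+\frac{\iota\mu}2\Big)\frac{1}{|x-y|^{\mu}}\,dx\,dy+O\big((\delta/r)^N\big).$$

*Proof.* Since $\nu p=N-\mu/2$, the left side equals
$$\frac1p\int K[u]\Big(X\cdot\nabla f_i+\iota\big(N-\tfrac\mu2\big)f_i\Big)-\frac1p\int K[u]\,u^p\,X\cdot\nabla\chi_i.$$
The second integral is $O((\delta/r)^N)$ by (4.3).

In the first, write $K[u]=\sum_{j=0}^nK_j$, where $K_j=A|x|^{-\mu}*f_j$ and $f_0=u^p-\sum_{j\ge1}f_j$. The term $j=i$ vanishes. Indeed, $\iint f(x)f(y)|x-y|^{-\mu}$ is invariant under translations and under $f\mapsto t^{N-\mu/2}f(t\,\cdot)$.

After an integration by parts, each other term equals
$$-\frac1p\int f_i\Big(X\cdot\nabla K_j+\frac{\iota\mu}2K_j\Big).$$
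By (4.3), $|f_0|+r|\nabla f_0|\le C\delta^{N-\mu/2}s^{\mu-2N}1_{\{s\ge r\}}$. Hence $|K_0|+r|\nabla K_0|\le C\delta^{N-\mu/2}r^{-N}$, and the term $j=0$ is $O((\delta/r)^N)$. ∎

Take $X=x-z_i$. If $n\ge2$, choose $i$ in a closest pair, so that $|z_i-z_j|\le Cr$ for some $j\ne i$. The right side of Lemma 5.1 is
$$-\Big(\frac{\mu A}{2p}+o(1)\Big)\sum_{j\ne i}\frac{\int f_i\int f_j}{|z_i-z_j|^\mu}+O\big((\delta/r)^N\big).$$

On the left side write $F=-\Delta u+hu$. The Laplacian contributes
$$\mathcal P(u)=\int\Big((\nabla\chi_i\cdot\nabla u)(X\cdot\nabla u+\nu u)-\tfrac12(X\cdot\nabla\chi_i)|\nabla u|^2\Big)=O\big((\delta/r)^{N-2}\big).$$
If $N=3$, the potential contributes $O(\delta r)$. If $N\ge4$, an integration by parts shows that it contributes $|h|\int\chi_iu^2+O(\delta^{N-2}r^{4-N})$. Altogether,
$$\mathcal P(u)+1_{N\ge4}\,|h|\int\chi_iu^2+c\,1_{n\ge2}\Big(\frac\delta r\Big)^{\mu}\le C\Big(r^2+\frac{\delta^2}{r^2}\Big)\Big(\frac\delta r\Big)^{N-2}. \tag{5.1}$$

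If $n\ge2$, this gives $(\delta/r)^\mu\le C(\delta/r)^{N-2}$. Since $\delta/r\to0$, we get $\mu\ge N-2$. This proves Theorem 1(c).

Suppose next that $r\to0$. Put $\tilde u(y)=r^{N-2}\delta^{-\nu}u(z_i+ry)$ and $\zeta_j=\lim(z_j-z_i)/r$. At least two of the $\zeta_j$ are finite. By (4.3), $-\Delta\tilde u$ converges to a positive combination of Dirac masses at the finite $\zeta_j$, and the limit of $\tilde u$ tends to $0$ at infinity. So, in $C^1_{\rm loc}$ away from the poles,
$$\tilde u\to c_i|y|^{2-N}+w(y),\qquad w(y)=\sum_{j\ne i,\ |\zeta_j|<\infty}c_j|y-\zeta_j|^{2-N},\qquad c_j>0.$$

To evaluate $\mathcal P$ on the limit, replace $c_i|y|^{2-N}$ by a smooth radial function $g$ that agrees with it outside $B_1$. This does not change $\mathcal P$. Put $Z=y\cdot\nabla+\nu$. Then $\int(-\Delta g)Zg=0$ by scale invariance of the Dirichlet integral, and $Zw$ is harmonic in $B_2$. The mean value property gives
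$$(r/\delta)^{N-2}\mathcal P(u)\to\int(-\Delta g)\,Zw=\nu(N-2)|\mathbb S^{N-1}|\,c_i\,w(0)>0.$$
This contradicts (5.1). So $r\ge c>0$, and the $z_i^0$ are distinct interior points.

Finally let $N\ge4$. Then (5.1) gives $|h|\int\chi_iu^2\le C\delta^{N-2}$. By Fatou's lemma $\delta^{2-N}\int\chi_iu^2\to\infty$; for $N=4$ this uses $U\notin L^2$. So $h_k\to0$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

From now on $N=3$. Test (1.1) with the positive first eigenfunction $\varphi$ of $-\Delta+h$, where $h=\lim h_k$. We have $\int F\varphi\ge c\delta^{1/2}$ and $\int(h_k-h)u\varphi=o(\delta^{1/2})$. So the first eigenvalue is positive, and the operators $-\Delta+h_k$ are uniformly coercive for large $k$.

### 6.1. The Green function

Expansions of the following kind appear in [FKK, Appendix B]. We need them in both variables.

**Lemma 6.1.** *Let $0<\alpha<1$. The following hold locally in $\Omega$, uniformly over potentials $h,h'$ with bounded Lipschitz norm and first eigenvalue at least $c>0$.*

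*The function $\phi_h$ is $C^{1,\alpha}$, and $G_h$ is $C^{1,\alpha}$ off the diagonal. With $\sigma=|x-z|+|y-z|$,*
$$\begin{aligned}H_h(x,y)&=\phi_h(z)+\tfrac12\nabla\phi_h(z)\cdot(x+y-2z)-\tfrac12h(z)|x-y|+O(\sigma^{1+\alpha}),\\ \nabla_xH_h(x,y)&=\tfrac12\nabla\phi_h(z)-\tfrac12h(z)\frac{x-y}{|x-y|}+O(\sigma^\alpha).\end{aligned}$$
*On compact sets of configurations,*
$$\|M_h-M_{h'}\|_{C^0}\le C\|h-h'\|_\infty,\qquad\|M_h-M_{h'}\|_{C^1}\le C\|h-h'\|_{C^{0,1}}.$$

*Proof.* The function $H=H_h(\cdot,y)$ solves $(-\Delta+h)H=h/|x-y|\in L^2$, with boundary values $1/|x-y|$. So $H$ is bounded, and $|H_h-H_{h'}|\le C\|h-h'\|_\infty$.

Put $R(x,y)=H(x,y)+\frac12h(y)|x-y|$. Then
$$-\Delta_xR=g_y(x):=\frac{h(x)-h(y)}{|x-y|}-h(x)H(x,y),$$
which is bounded. So $R(\cdot,y)$ is bounded in $C^{1,\alpha}$. In particular $H$ is Lipschitz in $x$, and by symmetry in $y$.

It follows that $|g_y(x)-g_{y'}(x)|\le C\min(1,|y-y'|/|x-y|)$. Hence $\|g_y-g_{y'}\|_{L^q_{\rm loc}}\le C|y-y'|^{3/q}$ for $q>3$. By interior $W^{2,q}$ estimates with $q=3/\alpha$, the function $\nabla_xR$ is $C^\alpha$ jointly in $(x,y)$. Thus
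$$H(x,y)=\phi_h(y)+\nabla_xR(y,y)\cdot(x-y)-\tfrac12h(y)|x-y|+O(|x-y|^{1+\alpha}).$$
Subtracting the same formula with $x$ and $y$ exchanged gives $\nabla\phi_h(y)=2\nabla_xR(y,y)$. The regularity statements and both expansions follow.

Finally, $R_h-R_{h'}$ and its Laplacian in $x$ are $O(\|h-h'\|_{C^{0,1}})$. Hence so is its gradient in $x$. ∎

### 6.2. The balancing equations

In this subsection and the next, $G,H,\phi,M,P$ refer to $h_k$, and the matrices are evaluated at $z_k$. Put
$$F_i=\chi_iF,\qquad a_i=\frac1{4\pi}\int F_i,\qquad b_i=\frac A3\int f_i.$$
By (4.3), $\delta_i^{5/2}F_i(z_i+\delta_iy)$ converges to $3U^5$ and is dominated by $C(1+|y|)^{-5}$. Similarly the rescaled $f_i$ converge to $U^p$. Hence
$$a_i=(1+o(1))\,\delta_i^{1/2},\qquad b_i=(1+o(1))\,\delta_i^{\mu/2},$$
and the barycentre of $F_i$ is $z_i+o(\delta)$.

**We redefine $z_i$ to be this barycentre**, keeping $\chi_i$ fixed. The conclusions of Theorem 1 and Lemma 5.1 are unaffected. Now
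$$\int F_i\,(x-z_i)=0,\qquad\int F_i\,|x-z_i|^\beta\le C_\beta\,\delta^{1/2+\beta}\quad(0\le\beta<2). \tag{6.1}$$

We also have
$$\frac1{(4\pi)^2}\iint F_i(x)F_i(y)|x-y|\,dx\,dy=(\pi+o(1))\,\delta_i^2. \tag{6.2}$$
To check the constant, consider $\frac1{4\pi}\,|x|*3U^5$. It has Laplacian $2U$ and equals $|x|+o(1)$ at infinity. So it equals $\sqrt{1+t^2}+t^{-1}\operatorname{arsinh}t$, where $t=|x|$. Its integral against $3t^2(1+t^2)^{-5/2}dt$ is $\frac{3\pi}4+\frac\pi4=\pi$.

We now compute the left side of Lemma 5.1 from the representation $u=\frac1{4\pi}\int G(\cdot,y)F(y)\,dy$. There are four contributions.

*The remainder.* The function $F-\sum F_j$ is $O(\delta^{5/2})$ in $L^\infty$. It contributes $O(\delta^3)$.

*The Newtonian self-interaction.* The kernel $(X(x)\cdot\nabla_x+\frac\iota2)|x-y|^{-1}$ is antisymmetric in $(x,y)$. So its integral against $F_i(x)F_i(y)$ is zero.

*The regular self-interaction.* Take $X=x-z_i$. By Lemma 6.1, the symmetric part of $(X\cdot\nabla_x+\frac12)H(x,y)$ is
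$$\tfrac12\phi(z_i)-\tfrac12h_k(z_i)|x-y|+(\text{terms linear in }x-z_i,\ y-z_i)+O(\sigma^{1+\alpha}).$$
The linear terms integrate to zero by (6.1). For translations, the symmetric part of $\nabla_xH$ is $\frac12\nabla\phi(z_i)+O(\sigma^\alpha)$.

*The other bubbles.* For $j\ne i$, expand $G$ at $(z_i,z_j)$ and use (6.1) in the same way.

Together with (6.2), these give
$$\begin{aligned}\int F_i\big((x-z_i)\cdot\nabla u+\tfrac12u\big)&=-2\pi\big(a_i(Ma)_i-\pi h(z_i^0)\delta_i^2\big)+o(\delta^2),\\ \int F_i\,\nabla u&=-2\pi\,a\cdot(\nabla_{z_i}M)a+O(\delta^{1+\alpha}).\end{aligned}$$

On the right side of Lemma 5.1, replace each $f_j$ by a point mass $3b_j/A$ at $z_j$. We obtain
$$a_i(Ma)_i=\pi h(z_i^0)\delta_i^2+\gamma\,b_i(Wb)_i+o(\delta^2)+\mathrm{err}, \tag{6.3}$$
$$a\cdot(\nabla M)a=\frac\gamma\mu\,b\cdot(\nabla W)b+O(\delta^{1+\alpha})+\mathrm{err}. \tag{6.4}$$
The replacement error $\mathrm{err}$ is zero if $n=1$, and is $o(\delta^\mu)$ in general.

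If $\mu=1$, the error is $o(\delta^2)$. Indeed, $f_j=\chi_ju^5$ then has the same decay and the same limit profile as $F_j/3$. So its first moment about $z_j$ is $o(\delta^{3/2})$, and its moment of order $1+\alpha$ is $O(\delta^{3/2+\alpha})$.

Suppose $n=1$ or $\mu>1$. Then (6.3) and (6.4) directly give
$$|Pa|=O(\delta^{1/2+\tau}),\qquad a\cdot Pa=(E+o(1))\,\delta^{1+\tau},\qquad a\cdot(\nabla P)a=O(\delta^{1+\alpha\tau}). \tag{6.5}$$
By Theorem 1(c), the only other case is $\mu=1$ and $n\ge2$.

### 6.3. The Coulomb case

Let $\mu=1$. Then $p=5$, $A=\frac9{4\pi}$ and $\gamma=\frac15$. The two sides of (6.3) are both of order $\delta$, so we need $a_i-b_i$ to the next order.

Put $w=\frac13K[u]-u$. Since $-\Delta K[u]=9u^5$,
$$(-\Delta+3u^4)w=h_ku,\qquad a_i-b_i=\frac1{4\pi}\int3\chi_iu^4w.$$
By (4.3), $w=O(\delta^{1/2})$ on $\partial B_{3r}(z_i)$, and the Newtonian potential of $|h_ku|$ is $O(\delta^{1/2})$. The maximum principle gives $w=O(\delta^{1/2})$ in that ball. Hence $a-b=O(\delta^{3/2})$.

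With (6.3) and (6.4), this proves the first and third estimates in (6.5). In particular, the limit $e'$ of $\delta^{-1/2}a$ satisfies $M_he'=\frac15We'$ at $z^0$.

Subtract the integral representations of $\frac13K[u]$ and $u$. For $x=z_i+O(\delta)$ this gives
$$w(x)=-\frac1{4\pi}\int\frac{3(\chi_iu^4w)(y)}{|x-y|}\,dy+(Ma)_i+(Wb)_i+o(\delta^{1/2}).$$
The functions $\delta^{-1/2}w(z_i+\delta_i\,\cdot)$ are bounded and have bounded Laplacian. By dominated convergence, any locally uniform limit $w_\infty$ satisfies
$$w_\infty+\frac1{4\pi|y|}*(3U^4w_\infty)=\tfrac65(We')_i.$$
So $(-\Delta+3U^4)w_\infty=0$, and $w_\infty\to\frac65(We')_i$ at infinity. By the maximum principle, $w_\infty=\frac65(We')_i\,\psi$, where
$$\psi(y)=\frac{\sqrt{1+|y|^2}}{|y|}\cdot\frac{\sinh(\sqrt2\arctan|y|)}{\sinh(\pi/\sqrt2)}.$$
Indeed, the substitution $|y|\psi=\sqrt{1+|y|^2}\,g(\arctan|y|)$ turns the radial equation into $g''=2g$.

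At infinity $\psi=1-\kappa_0/|y|+O(|y|^{-2})$, with $\kappa_0=\sqrt2\coth(\pi/\sqrt2)$. So $\int3U^4\psi=\int\Delta\psi=4\pi\kappa_0$, and
$$a_i-b_i=\Big(\tfrac65\kappa_0(We')_i+o(1)\Big)\,\delta_i\,\delta^{1/2}.$$

Sum (6.3) over $i$ and use $b\cdot Wb=a\cdot Wa-2(a-b)\cdot Wa+O(\delta^3)$. We find
$$a\cdot Pa=\pi\sum_ih(z_i^0)\delta_i^2-\frac{12}{25}\kappa_0\,\delta\sum_i\delta_i(We')_i^2+o(\delta^2).$$
This is the second estimate in (6.5), once we know that $e'=e$. That is shown next, using only the first estimate.

### 6.4. Conclusion

The limit $e'$ of $\delta^{-1/2}a$ is a positive unit vector with $(e'_i)^2=\lim\delta_i/\delta$. By the first estimate in (6.5), $P_h(z^0)e'=0$. A positive eigenvector cannot be orthogonal to the Perron–Frobenius vector. So $\varrho_h(z^0)=0$ and $e'=e$. The convergence of $\delta^{-1/2}u$ to $\mathcal G$ follows from the Green representation.

The second eigenvalue of $P=P_{h_k}(z_k)$ stays above some $c>0$. Let $e^{(k)}$ be the positive unit eigenvector for the lowest eigenvalue, and put $\hat a=a/|a|$. By (6.5), $|P\hat a|=O(\delta^\tau)$, so $\hat a=e^{(k)}+O(\delta^\tau)$. Therefore
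$$\varrho_{h_k}(z_k)=\hat a\cdot P\hat a+O(\delta^{2\tau}),$$
$$\nabla\varrho_{h_k}(z_k)=e^{(k)}\cdot(\nabla P)e^{(k)}=\hat a\cdot(\nabla P)\hat a+O(\delta^\tau).$$
Since $|a|^2=(1+o(1))\delta$, (6.5) gives (1.2).

By Lemma 6.1, $P_{h_k}\to P_h$ in $C^0$ with a uniform $C^{1,\alpha}$ bound, hence in $C^1$. So $\nabla\varrho_h(z^0)=0$. ∎

## 7. Proof of Theorem 3

The resolvent identity gives
$$(M_{h_k}-M_Q)_{ij}(z_k)=\frac{\varepsilon_k}{4\pi}\int V\,G_Q(\cdot,z_i^0)\,G_Q(\cdot,z_j^0)+o(\varepsilon_k).$$
So $\varrho_{h_k}(z_k)=\varrho_Q(z_k)+\varepsilon_k\Theta+o(\varepsilon_k)$.

By Lemma 6.1 and (1.2), $|\nabla\varrho_Q(z_k)|\le C(|\varepsilon_k|+\delta^{\alpha\tau})$. Choose $\alpha$ with $\alpha(1+\theta)>1$. Then (1.3) gives $\varrho_Q(z_k)=o(|\varepsilon_k|+\delta^\tau)$. By (1.2),
$$\varepsilon_k\Theta=E\delta^\tau+o(|\varepsilon_k|+\delta^\tau).$$
Since $u_k(z_{i,k})^2=(1+o(1))/(e_i^2\delta)$, both limits follow.

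It remains to verify (1.3) in the two stated cases. If the Hessian is invertible, then $|\varrho_Q|\le C|z-z^0|^2\le C|\nabla\varrho_Q|^2$.

If $\varrho_Q$ is analytic near its zero $z^0$, then (1.3) is the Łojasiewicz gradient inequality [Ło]. A simple eigenvalue depends analytically on the matrix entries. Off the diagonal, $G_Q$ solves the elliptic equation
$$(-\Delta_x-\Delta_y+Q(x)+Q(y))\,G_Q=0.$$
So it is analytic near $(z_i^0,z_j^0)$ if $Q$ is analytic near both points. The next lemma treats the diagonal entries and completes the proof.

**Lemma 7.1.** *If $-\Delta+Q$ is coercive and $Q$ is real-analytic near $z\in\Omega$, then $\phi_Q$ is real-analytic near $z$.*

*Proof.* We first construct Hadamard's local fundamental solution [H]. For $y$ in a complex neighbourhood of $z$, expand $Q(y+\xi)=\sum_jQ_j(\xi;y)$ into homogeneous polynomials in $\xi$. Then $|Q_j|\le C_1^{j+1}$ on $\mathbb S^2$ for some $C_1\ge1$.

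Define a linear map $T$ on homogeneous polynomials of degree $m$. On $|\xi|^{m-l}Y_l(\xi)$, where $Y_l$ is harmonic and homogeneous of degree $l\le m$, it is multiplication by
$$\frac{|\xi|^2}{(m+1)(m+2)-l(l+1)}.$$
Then $\Delta(TS/|\xi|)=S/|\xi|$ and $\|TS\|_{L^2(\mathbb S^2)}\le\|S\|_{L^2(\mathbb S^2)}$. Put
$$S_0=1,\qquad S_1=0,\qquad S_{m+2}=T\sum_{j=0}^mQ_jS_{m-j}.$$
By induction $\|S_m\|_{L^2(\mathbb S^2)}\le(2C_1)^m$.

A homogeneous polynomial $S$ of degree $m$ satisfies $|S(\xi)|\le C^{m+1}|\xi|^m\|S\|_{L^2(\mathbb S^2)}$ on $\mathbb C^3$, as one sees by expanding it in Legendre polynomials on a cube. So $\sum_m S_m(\xi;y)$ is holomorphic near $(0,z)$. The function
$$\Gamma(x,y)=|x-y|^{-1}\sum_mS_m(x-y;y)=|x-y|^{-1}+O(|x-y|)$$
therefore satisfies the same equation as $G_Q(\cdot,y)$ near $z$.

Let $\chi$ be a cutoff function with small support that equals $1$ near $z$. For $y$ near $z$,
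$$\chi\Gamma(\cdot,y)-G_Q(\cdot,y)=(-\Delta+Q)^{-1}g_y,\qquad g_y=-2\nabla\chi\cdot\nabla_x\Gamma-\Gamma\Delta\chi.$$
We can write $g_y=\sum_\beta(y-z)^\beta g^{(\beta)}$. Here $\|g^{(\beta)}\|_2\le C^{|\beta|+1}$, and every $g^{(\beta)}$ vanishes on a fixed ball around $z$.

On that ball, $(-\Delta+Q)^{-1}g^{(\beta)}$ solves the homogeneous equation. By the interior analytic estimates [MN], it extends holomorphically to a fixed complex neighbourhood of $z$, where it is bounded by $C\|g^{(\beta)}\|_2$. Hence $\Gamma-G_Q$ is jointly analytic near $(z,z)$. Its restriction to the diagonal is $\phi_Q$. ∎

## 8. Proof of Theorem 4

Let $\mathcal R$ be the rotation, and let $\mathcal X\subset H^1_0(\Omega)$ be the space of $\mathcal R$-invariant functions. Put
$$\mathcal D(u)=\int K[u]\,|u|^p,\qquad\mathcal E=\|\nabla U\|_2^2=\mathcal D(U),\qquad\mathcal M=\{u\in\mathcal X:\mathcal D(u)=n\mathcal E\}.$$
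We use three known facts, where $S$ is the Sobolev constant.

* The sharp inequalities [L]: $\mathcal E(\mathcal D(v)/\mathcal E)^{1/p}\le S\|v\|_6^2\le\|\nabla v\|_2^2$.
* Stability [BE]: $\|\nabla v\|_2^2-S\|v\|_6^2\ge c\inf_{a,y,\delta}\|\nabla(v-aU_{y,\delta})\|_2^2$.
* Concentration-compactness [GSYZ]: if $u_j\rightharpoonup u$ in $H_0^1(\Omega)$, then along a subsequence $K[u_j]|u_j|^p$ converges as a measure to $K[u]|u|^p$ plus countably many atoms, of masses $m_x$. The limit of $|\nabla u_j|^2$ dominates $|\nabla u|^2$ plus atoms of masses $\mathcal E(m_x/\mathcal E)^{1/p}$ at the same points.

For $u_j\in\mathcal M$ the atoms come in orbits of exactly $n$ points. Writing $\mathcal D(u)=t^pn\mathcal E$ with $0\le t\le1$, we get
$$\liminf\|\nabla u_j\|_2^2\ge\|\nabla u\|_2^2+n\mathcal E\,(1-t^p)^{1/p}. \tag{8.1}$$
The inequality is strict if there is more than one orbit of atoms.

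**Step 1.** *There is $\Lambda$ such that $\|\nabla u\|_2^2+\Lambda\|u\|_2^2\ge n\mathcal E$ on $\mathcal M$.* This is the only step that uses $\mu\ge1$.

Otherwise there are $0\le u_k\in\mathcal M$ with $\|\nabla u_k\|_2^2+k\|u_k\|_2^2<n\mathcal E$. Then $u_k\rightharpoonup0$. By (8.1), $|\nabla u_k|^2$ concentrates on a single orbit $\{\mathcal R^jz\}$.

Choose a smooth function $\zeta\ge0$ of the angle about the axis, with $\sum_j\zeta(\mathcal R^jx)^2=1$ and $\zeta=1$ on a ball $B_{2\rho}(z)$. Put $v=\zeta u_k$. Summing over the rotated copies of $v$ gives $n\|v\|_2^2=\|u_k\|_2^2$ and $n\|\nabla v\|_2^2\le\|\nabla u_k\|_2^2+C\|u_k\|_2^2$. So
$$\|\nabla v\|_2^2+(k-C)\|v\|_2^2\le\mathcal E.$$

Put $O=\Omega\setminus\bigcup_jB_\rho(\mathcal R^jz)$ and $\eta=\|v\|_p+\|v\|_{L^6(O)}\to0$. Any two points $x,y\in\Omega$ lie in a common ball $B_{2\rho}(\mathcal R^jz)$, or satisfy $|x-y|\ge\rho$, or both lie in $O$. Hence $n\mathcal E=\mathcal D(u_k)\le n\mathcal D(v)+C\eta^{2p}$. By the sharp inequalities,
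$$\|\nabla v\|_2^2-S\|v\|_6^2+(k-C)\|v\|_2^2\le C\eta^{2p}.$$

By stability, $v=aU_{y,\delta}+w$ with $a\to1$, $y\to z$, $\delta\to0$ and $\|\nabla w\|_2^2+k\|v\|_2^2\le C\eta^{2p}$. Now $\|U_{y,\delta}\|_p^p=C\delta^{\mu/2}$ and $\|U_{y,\delta}\|_{L^6(O)}\le C\delta^{1/2}$. So $\eta^{2p}\le C(\delta^\mu+\|\nabla w\|_2^{2p})$. Absorbing the last term,
$$\|\nabla w\|_2^2+k\|v\|_2^2\le C\delta^\mu\le C\delta.$$
Thus $\delta^{-1/2}v\to0$ in $L^2(\mathbb R^3)$, while $\delta^{-1/2}w$ is bounded in $L^6(\mathbb R^3)$. Since $\delta^{-1/2}U_{y,\delta}\to|x-z|^{-1}$, Fatou's lemma gives $|x-z|^{-1}\in L^6(\mathbb R^3)$. This is false.

**Step 2.** Let $\lambda_1$ and $\varphi_1>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\Delta$. *There is $\lambda\in(0,\lambda_1)$ such that for every $k$*
$$I_k:=\inf_{\mathcal M}J_k<n\mathcal E,\qquad J_k(u)=\|\nabla u\|_2^2-\lambda\|u\|_2^2+k\|u\|_2^4.$$

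Let $Y\in\mathcal X$ be a sum of $n$ bubbles of scale $\delta$, multiplied by fixed cutoffs with disjoint supports. Then $\|\nabla Y\|_2^2=n\mathcal E+O(\delta)$, $\mathcal D(Y)\ge n\mathcal E-O(\delta)$ and $\|Y\|_2^2=O(\delta)$. For $u=Y+T\delta^{1/2}\varphi_1$ with $T\ge1$,
$$\|\nabla u\|_2^2-\lambda\|u\|_2^2\le n\mathcal E+C\delta\big(1+T^2(\lambda_1-\lambda)\big),$$
$$\mathcal D(u)\ge\mathcal D(Y)+2pT\delta^{1/2}\int K[Y]Y^{p-1}\varphi_1\ge n\mathcal E+(cT-C)\delta.$$
Choose $T$ large and then $\lambda$ close to $\lambda_1$. For small $\delta$, the positive multiple of $u$ that lies in $\mathcal M$ satisfies $J_k\le n\mathcal E-\delta+Ck\delta^2<n\mathcal E$.

**Step 3.** *For large $k$, $I_k$ is attained.*

By Step 1, any $u\in\mathcal M$ with $J_k(u)<n\mathcal E$ satisfies
$$k\|u\|_2^2\le\Lambda+\lambda. \tag{8.2}$$
Let $u$ be the weak limit of a minimizing sequence, and define $t$ as in (8.1). Then $u$ satisfies (8.2), and
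$$n\mathcal E>I_k\ge J_k(u)+n\mathcal E(1-t^p)^{1/p}.$$
Since $\lambda<\lambda_1$, we have $J_k(u)\ge ct$. Hence $ct<n\mathcal Et^p$, so $t\ge t_0$ for some $t_0\in(0,1)$ independent of $k$.

Testing with $t^{-1/2}u\in\mathcal M$ gives
$$tI_k\le J_k(u)+(t^{-1}-1)k\|u\|_2^4\le J_k(u)+C(1-t)/k.$$
Therefore $(1-t^p)^{1/p}\le(1-t)(1+C/k)$. But the left side is at least $(1-t)^{1/p}\ge(1-t)(1-t_0)^{1/p-1}$. So $t=1$ for large $k$, and $u$ is a minimizer.

**Step 4.** Let $u_k\ge0$ be a minimizer. By symmetric criticality,
$$-\Delta u_k+h_ku_k=\vartheta_kK[u_k]u_k^{p-1},\qquad h_k=2k\|u_k\|_2^2-\lambda.$$
By (8.2), the constants $h_k$ are bounded and $\|u_k\|_2\to0$. By Steps 1 and 2, $\|\nabla u_k\|_2^2\to n\mathcal E$. Testing the equation with $u_k$ then gives $\vartheta_k\to1$.

So $\vartheta_k^{1/(2p-2)}u_k$ solves (1.1); it is positive by the strong maximum principle. These solutions tend to $0$ in $L^2$ while $\mathcal D$ stays away from $0$, so they are unbounded in $L^\infty$. Their Dirichlet energy tends to $n\mathcal E$. By Theorem 1(b) they have exactly $n$ bubbles. ∎
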